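\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{A $\CAT(0)$ Disc That Is Not a Saddle Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric-minimising discs in Euclidean space are intrinsically $\CAT(0)$, and Shefel's conjecture asserts the same for saddle discs. We show that the converse fails. An explicit $\CAT(0)$ disc, glued from four flat pieces, is not isometric to a saddle disc in any Euclidean or Hilbert space. No differentiability of the saddle disc is assumed, and self-intersections are allowed. The realisation problem has a negative answer even locally. The main tool is a rigidity theorem: every saddle surface with flat intrinsic metric is developable, in any codimension and without regularity assumptions.
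\end{abstract}

\section{Introduction}

Alexandrov's theory matches convex surfaces in $\R^3$ with metrics of non-negative curvature. In the programme of Samuel Shefel, saddle surfaces play the corresponding role for non-positive curvature; see \cite{She64,BS92}. Such a correspondence has two halves. The first is Shefel's conjecture that saddle discs in $\R^3$ are intrinsically $\CAT(0)$. Anton Petrunin and Stephan Stadler \cite{PS19} proved this property for metric-minimising discs, which form a subclass of the saddle discs; see also \cite{LW24}. Stefan K\"{}\!ohlmeier's recent paper \cite{Koh26} shows that in $\R^4$ this subclass is proper even locally, and even among smooth strictly saddle surfaces. Here we settle the second half.

\begin{problem}[Realisation problem]
Is every $\CAT(0)$ disc isometric to a saddle disc in some Euclidean space? Is this true at least locally?
\end{problem}

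For compact discs with a smooth metric of negative curvature the answer is positive, already in $\R^3$; see \cite{HH06}. The standard negative results restrict both the dimension and the regularity. Efimov's theorem \cite{Efi64} concerns complete $C^2$ surfaces in $\R^3$, and Perelman \cite{Per89} showed that it fails for saddle surfaces in $\R^4$. The local counterexamples in \cite{NY02,Ope26} concern immersions into $\R^3$ of class $C^3$ and $C^\infty$, respectively. A general saddle surface may have creases, branch points and infinitely many folds. We know of no earlier obstruction for a compact disc that applies to all such surfaces.

A \emph{realisation} of a metric disc is a light saddle map that preserves the length of every curve; see Definition~\ref{def:real}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $\CAT(0)$ disc that has no realisation in any Euclidean or Hilbert space. It is $(1+\varepsilon)$-bi-Lipschitz to a Euclidean triangle, flat away from three arcs, and has no interior cone points.
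\end{theorem}

In particular, this disc is not the intrinsic space of an embedded metric-minimising disc. So the theorem of Petrunin and Stadler has no converse in Euclidean spaces. The obstruction can also be made local.

\begin{corollary}\label{cor:local}
There is a $\CAT(0)$ space homeomorphic to the plane, and a point in it, such that no disc neighbourhood of this point has a realisation in any Euclidean or Hilbert space.
\end{corollary}

The proof rests on the following theorem, which is of independent interest.

\begin{theorem}\label{thm:dev}
Let $f$ be a realisation of a compact convex domain $K\subset\R^2$ in a Hilbert space. For every $x\in K$ there is a closed set $S\subset\partial K$ such that $x\in\conv S$ and $f$ is an affine isometry on $\conv S$.
\end{theorem}

Flat surfaces are known to be developable if they are of class $C^2$ \cite{HN59}, of class $C^1$ with bounded extrinsic curvature \cite{Pog73}, or of class $W^{2,2}$ \cite{Pak04}. Some hypothesis is necessary, by the Nash--Kuiper theorem. Theorem~\ref{thm:dev} replaces regularity by the saddle property. Its proof combines three older ideas: calibration of distances on saddle surfaces, used in the smooth case by Dmitri Burago and Sergei Ivanov \cite{BI11}; a connectedness argument in the style of Helly's topological theorem; and the maximum-point argument of Tompkins \cite{Tom39}. We do not use Shefel's conjecture.

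Section~\ref{sec:saddle} contains the definitions and the example. Section~\ref{sec:flat} proves Theorem~\ref{thm:dev}. In Section~\ref{sec:main} we show that a realisation of the example has a crease along one of the three arcs. These arcs have a dense set of corners, and a saddle crease cannot turn a corner at a point of total angle $2\pi$. Our example is not smooth, and we do not decide the problem for smooth metrics of non-positive curvature.

\section{Saddle Surfaces and the Example}\label{sec:saddle}

Throughout, $H$ is a non-zero real Hilbert space, possibly of finite dimension. A \emph{metric disc} is a length space homeomorphic to the closed disc. A map is \emph{short} if it is $1$-Lipschitz.

\subsection{Realisations}

\begin{definition}\label{def:real}
Let $Z$ be a metric disc. A continuous map $f:Z\to H$ is \emph{saddle} if
\[
\max_{\overline W}\ip ef=\max_{\partial W}\ip ef
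\]
for every $e\in H$ and every non-empty open set $W\subset\inte Z$. It is \emph{light} if it is not constant on any continuum with more than one point. A \emph{realisation} of $Z$ is a light saddle map that preserves the length of every curve.
\end{definition}

The saddle condition says that no hyperplane cuts off a piece disjoint from the boundary. Lightness is the usual non-degeneracy condition for a parametrised surface. It holds for embeddings, immersions and all maps with countable fibres.

\begin{remark}
Let $s$ be a light saddle map of the closed disc, and suppose that its intrinsic length space is isometric to a metric disc $Z$. By lightness, the tautological bijection from $Z$ to the disc is continuous, hence a homeomorphism. So $s$ gives a realisation of $Z$. This applies to embedded metric-minimising discs, since they are saddle \cite[Section 10]{PS19}.
\end{remark}

\begin{lemma}\label{lem:cap}
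Let $f:Z\to H$ be light and saddle, and let $x\in\inte Z$. There are no $e\in H$ and $\delta>0$ such that
\[
\ip e{f(x')-f(x)}+\delta|f(x')-f(x)|^2\le0\quad\text{for all $x'$ near $x$}.
\]
\end{lemma}
\begin{proof}
The fibre through $x$ is compact and totally disconnected. So $x$ has arbitrarily small open neighbourhoods $W$ whose boundaries miss this fibre. The inequality would give $\ip ef<\ip e{f(x)}$ on $\partial W$.
\end{proof}

\subsection{The Example}

Fix a purely atomic measure $\mu$ on $(0,1)$ of total mass $1/100$ whose atoms are dense. Let $0<\kappa\le1/100$ and put $\vartheta(s)=\mu((0,s))$. Consider the unit-speed plane arcs
\[
c_Q(s)=\int_0^s e^{i\vartheta(t)}\,dt,\qquad c_P(s)=\int_0^s e^{i(\vartheta(t)+\kappa t)}\,dt,\qquad s\in[0,1].
\]
Both are strictly convex, and they have the same corners. We call the convex hull of such an arc its \emph{lens}.

Let $Q$ be the lens of $c_Q$. Take an equilateral triangle whose side length is the length of the chord of $c_P$. Remove a copy of the lens of $c_P$ along each side, symmetrically under the rotations of the triangle. Let $P$ be the closure of what remains. Thus $P$ is a triangle with three slightly concave sides.

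Glue a copy of $Q$ to each side of $P$ by identifying $c_Q(s)$ with $c_P(s)$. We denote the resulting metric disc by $Z_\kappa$ and call the three gluing arcs its \emph{seams}.

\begin{lemma}\label{lem:example}
The disc $Z_\kappa$ is $\CAT(0)$. It is a geodesic triangle with angles $\pi/3-\kappa$, and its tangent cone at each interior point is the Euclidean plane. It is bi-Lipschitz to a Euclidean triangle, with constant tending to $1$ as $\kappa\to0$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\section{Flat Saddle Surfaces}\label{sec:flat}

In the first two subsections, $\Omega\subset\R^2$ is a closed round disc and $f:\Omega\to H$ is a realisation. In particular, $f$ is short.

\subsection{Distance Functions}

\begin{definition}
A continuous function $g:\Omega\to\R$ is \emph{supported at $x$} by a function $\ell:H\to\R$ if $\ell\circ f\le g$ near $x$, with equality at $x$. It is \emph{$f$-convex} if it is supported at every point by some continuous affine function.
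\end{definition}

If $g$ is $f$-convex and $\delta>0$, then $g+\delta|f|^2$ has no interior local maximum, by Lemma~\ref{lem:cap}. Hence every uniform limit $g$ of $f$-convex functions satisfies
\begin{equation}\label{eq:mp}
\max_{\overline W}g=\max_{\partial W}g\quad\text{for all non-empty open }W\subset\inte\Omega .
\end{equation}

Let $\mathcal Q$ be the set of functions $q(z)=|z-p|^2+t$ with $p\in H$ and $t\ge0$. This set is convex, and each $\sqrt q$ is convex and short. For $y\in\Omega$, let $\mathcal C_y$ be the class of continuous functions $\varphi$ on $\Omega$ that vanish at $y$ and are supported at every point by a member of $\mathcal Q$. For such $\varphi$:
\begin{itemize}
\item $\varphi-|f|^2$ is $f$-convex;
\item $\sqrt\varphi$ is supported at every point by an affine function whose gradient has norm at most $1$.
\end{itemize}

\begin{proposition}\label{prop:dist}
The function $x\mapsto|x-y|^2$ is a uniform limit of members of $\mathcal C_y$.
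\end{proposition}

We need two facts from plane topology; see \cite[\S\S61--62]{Kur68}. \emph{Eilenberg's criterion} says that a compact set $S\subset\R^2\setminus\{o\}$ does not separate $o$ from infinity if and only if $\arg(x-o)$ has a continuous branch on $S$. \emph{Janiszewski's theorem} says that two plane continua whose union does not separate the plane have connected intersection.

\begin{proof}
The class $\mathcal C_y$ contains $|f-f(y)|^2$ and is closed under finite maxima. For $\varphi\in\mathcal C_y$ and every $x$, we have $\sqrt{\varphi(x')}\ge\sqrt{\varphi(x)}-|x-x'|$ for $x'$ near $x$. Hence $\sqrt\varphi$ is short. It follows that $b:=\sup\{\sqrt\varphi:\varphi\in\mathcal C_y\}$ is short, that $b(x)\le|x-y|$, and that $b^2$ is a uniform limit of members of $\mathcal C_y$.

It remains to prove $b(x)\ge|x-y|$. For $q\in\mathcal Q$, consider the compact set
\[
S(q):=\{x\in\Omega:b(x)^2\le q(f(x))\},
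\]
which contains $y$.

\emph{Step 1: Each $S(q)$ is connected.} Otherwise there is a relatively open set $U\subset\Omega$ that meets $S(q)$, such that $y\notin\overline U$ and $b^2>q\circ f$ on the relative boundary of $U$. Choose $\varphi\in\mathcal C_y$ and $\eta>0$ with $\varphi>q\circ f+\eta$ on this boundary. Replace $\varphi$ on $U$ by $\max\{\varphi,q\circ f+\eta\}$. The result belongs to $\mathcal C_y$ and exceeds $b^2$ on $U\cap S(q)$, a contradiction.

\emph{Step 2: Every intersection of sets $S(q)$ is connected.} Such an intersection does not separate the plane. Indeed, a bounded complementary component would violate \eqref{eq:mp} for one of the functions $b^2-q\circ f$.

By compactness it suffices to treat $m$ sets $S(q_1),\dots,S(q_m)$, and we use induction on $m$. For $s\in[0,1]$, the set
\[
S_s:=S(q_1)\cap\dots\cap S(q_{m-2})\cap S\bigl((1-s)q_{m-1}+sq_m\bigr)
\]
is a continuum by the induction hypothesis. Moreover, $S_0\cap S_1\subset S_s\subset S_0\cup S_1$.

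Fix $o\notin S_0\cup S_1$. By Eilenberg's criterion, $\arg(x-o)$ has a unique continuous branch $a_s$ on $S_s$ with a prescribed value at $y$. This branch extends to a neighbourhood of $S_s$, which contains $S_{s'}$ for $s'$ near $s$. Hence $a_s(x)$ is locally constant in $s$ for each $x\in S_0\cap S_1$. So $a_0$ and $a_1$ define a continuous branch on $S_0\cup S_1$.

As $o$ was arbitrary, $S_0\cup S_1$ does not separate the plane. By Janiszewski's theorem, $S_0\cap S_1$ is connected.

\emph{Step 3: We construct a short path from $x$ to $y$.} The set $\{b=0\}$ is the intersection of all $S(q)$, so it is connected. It lies in a fibre of $f$, because $b\ge|f-f(y)|$. By lightness it equals $\{y\}$.

Let $J(x)$ be the intersection of the sets $S(|\cdot-p|^2)$ over all $p$ with $|p-f(x)|=b(x)$. It is a continuum containing $x$ and $y$. Choosing $p$ on a ray from $f(x)$ through $f(x')$ gives
\begin{equation}\label{eq:descent}
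b(x')\le b(x)-|f(x')-f(x)|\quad\text{if }x'\in J(x)\text{ and }|f(x')-f(x)|\le b(x).
\end{equation}
Let $\omega(t)$ be the supremum of the diameters of continua whose images have diameter at most $t$. By lightness and compactness, $\omega(t)\to0$ as $t\to0$.

Fix $\eta>0$ and suppose that $b(x)>\eta+\omega(2\eta)$. Then $J(x)$ has diameter greater than $\omega(2\eta)$, so its image leaves the closed $\eta$-ball about $f(x)$. Hence $J(x)$ contains a continuum through $x$ whose image lies in this ball and reaches its boundary at some $f(x')$. By \eqref{eq:descent}, $b(x')\le b(x)-\eta$.

Iterating, we obtain points $x=x_0,\dots,x_N$ with $N\eta\le b(x)$ and $b(x_N)\le\eta+\omega(2\eta)$. For $i<j$ they satisfy
\[
|f(x_i)-f(x_j)|\le(j-i)\eta,\qquad|x_i-x_j|\le\omega\bigl((j-i+1)\eta\bigr).
\]
As $\eta\to0$, the maps $t\mapsto x_{\min\{N,\lfloor t/\eta\rfloor\}}$ on $[0,b(x)]$ subconverge to a continuous path from $x$ to $\{b=0\}=\{y\}$. The composition of this path with $f$ is short. Since $f$ preserves lengths, $|x-y|\le b(x)$.
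\end{proof}

\subsection{Developability}

\begin{proposition}\label{prop:tompkins}
For $0\le\lambda<1$, $p\in H$ and $w\in\R^2$, the function
\[
x\mapsto|f(x)|^2-\lambda|x|^2+\ip p{f(x)}+\ip wx
\]
has no local maximum in $\inte\Omega$.
\end{proposition}
\begin{proof}
Suppose there is one. After translations, which only change $p$, $w$ and an additive constant, it is at $0$, and $f(0)=0$.

\emph{Step 1: We remove the term $\ip wx$.} Choose $s>0$ so large that $y:=-w/(2s)\in\Omega$. Put $F(x):=|x-y|^2-|y|^2-|f(x)|^2$. Then $\ip wx=s(F-|x|^2+|f|^2)$, so near $0$ we have
\begin{equation}\label{eq:contact}
\Theta+|f|^2-\lambda'|x|^2\le0,\qquad\text{where }\Theta:=\frac{sF+\ip pf}{1+s}\text{ and }\lambda':=\frac{\lambda+s}{1+s}<1.
\end{equation}
Here $\Theta(0)=0$, and $\Theta$ is a uniform limit of $f$-convex functions by Proposition~\ref{prop:dist}.

\emph{Step 2: We replace the coordinates by $f$-convex functions.} Fix $\nu\in(\lambda',1)$ and $\theta>0$ with $\nu(1+\theta)^3<1$. Fix a finite set $V=-V$ of unit vectors that contains the standard basis $v_1,v_2$ and satisfies
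\[
|n|\le(1+\theta)\max_{v\in V}\ip vn\quad\text{for all }n\in\R^2.
\]
Choose $R>0$ with $-Rv\in\Omega$ for all $v\in V$.

Let $r>0$ be small, and work on the disc $|x|\le r$. Constants in $O(\cdot)$ do not depend on $r$. Approximating $|x+Rv|-R$ by Proposition~\ref{prop:dist}, we find continuous functions $b_v$ with
\[
b_v(x)=\ip vx+O(r^2)
\]
that are supported at every point by affine functions with gradients of norm at most $1$. Choose an $f$-convex function $\widetilde\Theta=\Theta+O(r^3)$. Put
\[
N:=(b_{v_1},b_{v_2}),\qquad E_v:=b_v-\ip vN,\qquad B:=\sum_{v\in V}b_v .
\]
Then $N=x+O(r^2)$, while $E_v$ and $B$ are $O(r^2)$. Consider
\[
G:=\widetilde\Theta+|f|^2-\nu|N|^2+A\sum_{v\in V}E_v^2+\Lambda rB,\qquad A:=(1+\theta)^2(1+1/\theta).
\]
The constant $\Lambda$ will depend only on $V$ and $\theta$. We have $G(0)=O(r^3)$, and \eqref{eq:contact} gives $G\le-(\nu-\lambda')r^2+O(r^3)$ on $|x|=r$. So, for small $r$, the function $G$ has an interior maximum point $x_0$.

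\emph{Step 3: We expand at $x_0$.} For $x$ near $x_0$, put $z:=f(x)-f(x_0)$ and write
\[
b_v(x)-b_v(x_0)=\ip{T_v}z+\rho_v,\qquad|T_v|\le1,\quad\rho_v\ge0 .
\]
Put $\rho:=\sum_v\rho_v$, $n:=(\ip{T_{v_1}}z,\ip{T_{v_2}}z)$ and $\epsilon_v:=\ip{T_v}z-\ip vn$. Then $|n|\le(1+\theta)(|z|+\max_v|\epsilon_v|)$, and therefore
\begin{equation}\label{eq:n}
|n|^2\le(1+\theta)^3|z|^2+A\sum_v\epsilon_v^2 .
\end{equation}
For small $r$ and $x$ close enough to $x_0$, each of $|N(x_0)|$, $|E_v(x_0)|$, $|n|$, $|\epsilon_v|$ and $\rho$ is at most $2r$. Thus, up to linear functions of $z$, the increments of $|N|^2$, $E_v^2$ and $B$ are
\[
|n|^2+O(r\rho),\qquad\epsilon_v^2+O(r\rho),\qquad\rho .
\]
The constants in these error terms are absolute. Choose $\Lambda$ so large that $\Lambda r\rho$ dominates their total contribution to $G$. Using \eqref{eq:n} and the $f$-convexity of $\widetilde\Theta$, we obtain $e\in H$ with
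\[
0\ge G(x)-G(x_0)\ge\ip ez+\bigl(1-\nu(1+\theta)^3\bigr)|z|^2 .
\]
This contradicts Lemma~\ref{lem:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Fix $x_0\in K$. Apply Proposition~\ref{prop:tompkins} on small discs in $K$, and pass to limits. This shows that all functions
\[
g(x)=t\bigl(|f(x)|^2-|x|^2\bigr)+\ip p{f(x)}+\ip wx,\qquad t\ge0,
\]
satisfy $g(x_0)\le\max_{\partial K}g$. They form a convex cone. By the Hahn--Banach theorem, there is a probability measure $m$ on $\partial K$ with $g(x_0)\le\int g\,dm$ for all of them.

Taking $t=0$ gives $\int x\,dm=x_0$ and $\int f\,dm=f(x_0)$. Taking $t=1$ then shows that the variance of $f$ is at least that of $x$, that is,
\[
\iint|f(x)-f(x')|^2\,dm\,dm\ge\iint|x-x'|^2\,dm\,dm .
\]
Since $f$ is short, it preserves distances on the support $S$ of $m$. Also $x_0\in\conv S$.

Finally, let $x=\sum a_ix_i$ be a convex combination of points of $S$, and put $z=\sum a_if(x_i)$. Then
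\[
|f(x)-z|^2+\sum a_i|z-f(x_i)|^2=\sum a_i|f(x)-f(x_i)|^2\le\sum a_i|x-x_i|^2=\sum a_i|z-f(x_i)|^2 .
\]
So $f(x)=z$, and $f$ is an affine isometry on $\conv S$.
\end{proof}

\subsection{Rulings}

Let $f$ be a realisation of a plane domain $X$, not necessarily convex. A \emph{ruling} is a non-degenerate segment in $X$ on which $f$ is an affine isometry. A segment in $X$ is a ruling as soon as $f$ preserves the distance between its endpoints. Theorem~\ref{thm:dev}, applied to a small disc, shows that every point of $\inte X$ is an interior point of some ruling.

For two affinely parametrised rulings $a(t)$ and $a'(t')$, put
\begin{equation}\label{eq:D}
D(t,t'):=|a(t)-a'(t')|^2-|f(a(t))-f(a'(t'))|^2 .
\end{equation}
The terms in $t^2$ and $t'^2$ cancel, so $D$ is affine in each variable.

\begin{lemma}\label{lem:cross}
Suppose that two rulings meet at a point of $\inte X$ which is interior to at least one of them. Then every non-degenerate segment in $X$ that joins them is a ruling.
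\end{lemma}
\begin{proof}
Measure $t$ and $t'$ from the common point. Then $D$ is a constant multiple of $tt'$. It is non-negative for small $t,t'$, while $tt'$ takes both signs. Hence $D\equiv0$.
\end{proof}

\section{The Non-Realisation Theorem}\label{sec:main}

By Lemma~\ref{lem:example}, Theorem~\ref{thm:main} follows if no $Z_\kappa$ has a realisation. Assume that $f:Z_\kappa\to H$ is one. Its restrictions to $P$ and to the copies of $Q$ are realisations of plane domains.

For a given seam, $Q$ denotes the adjacent lens and $\gamma(s):=f(c_P(s))=f(c_Q(s))$. This is a unit-speed curve in $H$. A ruling starting at a non-corner point of the seam is \emph{transversal} if it is not tangent to the seam there.

\subsection{Rulings Along a Seam}

\begin{lemma}\label{lem:trans}
For $0<s<1$, some ruling of $P$ starts at $c_P(s)$ and has length $\rho(s)$, where $\rho$ is locally bounded away from zero. On at least one seam, the starting points of transversal rulings of $P$ form a set of positive outer measure.
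\end{lemma}
\begin{proof}
The domain $P$ contains a half-disc of radius $\rho(s)$ centred at $c_P(s)$, with $\rho$ locally bounded away from zero. By Theorem~\ref{thm:dev}, each interior point of the half-disc is joined to its semicircle by a ruling. Letting this point tend to $c_P(s)$ proves the first claim.

Suppose that $c_P(s)$ is not a corner and that all rulings of $P$ starting there are tangent. We claim that a maximal one reaches $\partial P$ again. Otherwise it ends at some $x\in\inte P$, which is an interior point of a second ruling. By maximality, the two rulings are not parallel. Lemma~\ref{lem:cross} then joins $c_P(s)$ by a ruling to a point near $x$, on the side of the tangent line away from the removed lens. This ruling is transversal, a contradiction.

If the second assertion fails for one seam, this argument applies to almost every $s\in[1/3,2/3]$. Thus, for $s$ in a set of positive outer measure, the forward tangents (or else the backward tangents) are rulings that end on an adjacent seam. They meet that seam at an angle close to $\pi/3$. The tangents at $s$ and $s'$ make an angle of at least $\kappa|s-s'|$, so their endpoints are at distance at least a constant times $|s-s'|$. Hence the endpoints form a set of positive outer measure.
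\end{proof}

From now on we work with a seam as in Lemma~\ref{lem:trans}. Let $X\in\{P,Q\}$ and $c=c_X$. A \emph{window} for $X$ consists of a compact interval $I\subset(0,1)$ and a segment $\Sigma\subset\inte X$ with the following properties.
\begin{enumerate}
\item The segments from $c(I)$ to $\Sigma$ lie in $\inte X$, apart from their initial points. They are uniformly transversal to $\Sigma$ and to all tangent directions of $c|_I$.
\item The diameters of $c(I)$ and $\Sigma$ are less than a tenth of the distance from $c(I)$ to the line of $\Sigma$.
\item If $X=P$, the union of these segments has diameter less than $\inf_I\rho$.
\end{enumerate}
There is a countable family of windows such that every transversal ruling passes from $c(I)$ to $\Sigma$ for one of them.

For a window, let $E\subset I$ be the closed set of those $s$ for which a ruling joins $c(s)$ to $\Sigma$. Order $\Sigma$ in the same sense as $c(I)$. For $s\in E$, let $x(s)\in\Sigma$ be the last endpoint of such a ruling. Denote by $\tau(s)\in\R^2$ and $r(s)\in H$ the unit directions of $[c(s),x(s)]$ and of its image.

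\begin{lemma}\label{lem:window}
Every window has the following properties.
\begin{enumerate}
\item[(a)] The function $x$ is non-decreasing on $E$.
\item[(b)] If $X=P$, then $E$ is connected.
\item[(c)] If $X=Q$ and $(a,b)$ is a gap of $E$, with $a,b\in E$, then the chord $[c(a),c(b)]$ is a ruling.
\item[(d)] Almost every $p\in E$ is a density point of $E$ at which $x$ is continuous and
\begin{equation}\label{eq:second}
\ip{r(p)}{\gamma(s)-\gamma(p)}=\ip{\tau(p)}{c(s)-c(p)}+o\bigl((s-p)^2\bigr)\quad\text{as }E\ni s\to p .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $s<s'$ and $x(s)>x(s')$, the two rulings cross. By Lemma~\ref{lem:cross}, $[c(s'),x(s)]$ is a ruling. This contradicts the choice of $x(s')$.

For (b) and (c), let $a<b$ lie in $E$. Let $K$ be the region bounded by $c([a,b])$, the two selected rulings and $\Sigma$. We first observe:
\begin{equation}\label{eq:fill}
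\text{if $a<s<b$ and a ruling from $c(s)$ reaches $\partial K\setminus c([a,b])$, then $s\in E$.}
\end{equation}
This is clear if it reaches $\Sigma$. Otherwise it meets the interior of one of the two selected rulings, and Lemma~\ref{lem:cross} applies.

(b) The ruling from $c(s)$ given by Lemma~\ref{lem:trans} is longer than the diameter of $K$. It cannot return to the concave seam, so \eqref{eq:fill} applies.

(c) Now $K$ is convex. Take an interior point of $K$ lying beyond the chord, and let $S\subset\partial K$ be given by Theorem~\ref{thm:dev}. The set $S$ contains a point off $c([a,b])$. By \eqref{eq:fill}, it therefore misses $c((a,b))$.

Let the chosen point tend to the midpoint of the chord, and pass to a Hausdorff limit of the sets $S$. The limit lies in $\partial K\setminus c((a,b))$, and its convex hull contains the midpoint. So it contains $c(a)$ and $c(b)$. Since $f$ preserves distances on it, the chord is a ruling.

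(d) Let $\Sigma_0$ be the line parallel to $\Sigma$ halfway between $c(I)$ and $\Sigma$. Let $m(s)$ be its intersection with $[c(s),x(s)]$. By (a) and transversality, $m$ is increasing, with difference quotients bounded away from zero. In particular, preimages of null sets under $m$ are null. So the following hold at almost every $p\in E$:
\begin{itemize}
\item $p$ is a density point of $E$, and $c(p)$ is not a corner;
\item $x$ is continuous at $p$, and $|m(s)-m(p)|=O(|s-p|)$;
\item $f|_{\Sigma_0}$ has a derivative of norm $1$ at $m(p)$.
\end{itemize}

Parametrise the selected rulings at $s$ and $p$ by $[0,1]$, starting on the seam, and consider $D$ from \eqref{eq:D}. Its values at $(1,0)$, $(0,1)$ and $(1,1)$ are non-negative, because the corresponding segments lie in $X$. Moreover,
\[
D(0,0)\ge|c(s)-c(p)|^2-(s-p)^2=-o\bigl((s-p)^2\bigr).
\]
At the parameters of $m(s)$ and $m(p)$, the value of $D$ is $o((s-p)^2)$. This value is a convex combination of the four corner values, with weights bounded away from zero. Hence all four are $o((s-p)^2)$. Expanding $D(0,1)-D(0,0)$ gives \eqref{eq:second}.
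\end{proof}

\subsection{Existence of a Crease}

We distinguish objects belonging to $P$ and $Q$ by subscripts.

\begin{lemma}\label{lem:crease}
There are windows for $P$ and $Q$, and a non-corner parameter $p$, with the following properties. The conclusion of Lemma~\ref{lem:window}(d) holds at $p$ for both windows. The derivative $T:=\gamma'(p)$ exists and is a unit vector. Let $\psi_X\in(0,\pi)$ be the angle between $\tau_X(p)$ and $c_X'(p)$. Then
\[
r_X(p)=T\cos\psi_X+e_X\sin\psi_X
\]
with unit vectors $e_X\perp T$, and $e_P\ne-e_Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trans}, some window for $P$ has a set $E_P$ of positive measure, which is thus an interval. Almost every $p\in E_P$ satisfies Lemma~\ref{lem:window}(d), $|\gamma'(p)|=1$ and $\vartheta'(p)=0$. The last property holds because $\mu$ is singular.

For such $p$, put $R(s):=\gamma(s)-\gamma(p)-(s-p)T$. The arc $c_P$ has curvature $\kappa$ at $p$ and bends away from $P$. So \eqref{eq:second} gives $\ip{r_P(p)}T=\cos\psi_P$ and
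\begin{equation}\label{eq:P}
\ip{r_P(p)}{R(s)}=-\tfrac\kappa2\sin\psi_P\,(s-p)^2+o\bigl((s-p)^2\bigr).
\end{equation}

We claim that a ruling of $Q$ starts at $c_Q(p)$. Apply Theorem~\ref{thm:dev} in $Q$ to points tending to $c_Q(p)$ along the normal line. If the diameters of the sets $S$ do not tend to zero, we obtain the desired ruling in the limit. The same is true, trivially, if one of these sets contains $c_Q(p)$.

Otherwise there are arbitrarily short rulings $[c_Q(s_1),c_Q(s_2)]$ with $s_1<p<s_2$. Put $\ell=s_2-s_1$, and let $u$ be the unit direction of the image of such a chord. Since $\vartheta'(p)=0$,
\[
\int_{s_1}^{s_2}|\gamma'-u|^2=2\bigl(\ell-|c_Q(s_2)-c_Q(s_1)|\bigr)=o(\ell^3).
\]
By the Cauchy--Schwarz inequality, $\gamma$ differs from an affine function by $o(\ell^2)$ on $[s_1,s_2]$. This contradicts \eqref{eq:P} and proves the claim.

The ruling of $Q$ is transversal, because $c_Q$ is strictly convex. Since countably many windows suffice, we can choose $p$ so that Lemma~\ref{lem:window}(d) also holds at $p$ for a window for $Q$. As $\vartheta'(p)=0$, we obtain $\ip{r_Q(p)}T=\cos\psi_Q$ and
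\[
\ip{r_Q(p)}{R(s)}=o\bigl((s-p)^2\bigr)\quad\text{for }s\in E_Q .
\]

If $e_P=-e_Q$, then $r_P(p)=\alpha T+\alpha'r_Q(p)$ for some real $\alpha,\alpha'$. By \eqref{eq:P}, we then have $\alpha\ip T{R(s)}<0$ for all $s\in E_Q\setminus\{p\}$ near $p$. Such $s$ exist on both sides of $p$. But $(s-p)\ip T{R(s)}\le0$ for all $s$, because $\gamma$ is short. This is a contradiction.
\end{proof}

\subsection{The Crease Cannot Turn a Corner}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the notation of Lemma~\ref{lem:crease}, and put $e_0:=-(e_P+e_Q)$. Then $e_0\perp T$ and
\[
\ip{e_0}{r_X(p)}=-(1+\ip{e_P}{e_Q})\sin\psi_X<0\quad\text{for }X=P,Q .
\]
Choose $\eta>0$ so small that $\ip e{r_X(p)}\le-\eta$ for both $X$ and for all $e$ in
\[
C:=\{e_0+\xi+\lambda T:\ \xi\perp T,\ |\xi|\le\eta,\ |\lambda|\le\eta\}.
\]

\emph{Step 1: The crease has no local maxima in the directions of $C$.} Let $s_1<s_2$ be points of $E_Q$ close to $p$. They also belong to $E_P$. Consider the region of $Z_\kappa$ bounded by the four selected rulings at $s_1,s_2$ and by parts of $\Sigma_P$ and $\Sigma_Q$.

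Let $e\in C$. Since $x_P$ and $x_Q$ are continuous at $p$, the function $\ip ef$ decreases along the four rulings away from the seam. On the two remaining sides, which are close to $x_P(p)$ and $x_Q(p)$, it is less than $\ip e{\gamma(s_1)}$. The saddle property gives
\begin{equation}\label{eq:quasi}
\ip e{\gamma(s)}\le\max\{\ip e{\gamma(s_1)},\ip e{\gamma(s_2)}\}\quad\text{for }s_1\le s\le s_2 .
\end{equation}

Let $\Gamma$ be the convex curve in $Q$ that follows $c_Q$ on $E_Q$ and follows the chord across each gap of $E_Q$. Parametrise it by arc length with $\Gamma(0)=c_Q(p)$, and put $g:=f\circ\Gamma$. Then $g$ has unit speed and $g'(0)=T$. By Lemma~\ref{lem:window}(c), $g$ is affine on the chords. Hence \eqref{eq:quasi} holds for $g$ on every subinterval of a neighbourhood of $0$.

From now on we evaluate $g'$ only at points where it exists and has norm $1$. For $\sigma<\sigma'$ near $0$, we conclude that
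\begin{equation}\label{eq:sign}
\text{no $e\in C$ satisfies}\quad\ip e{g'(\sigma)}>0>\ip e{g'(\sigma')} .
\end{equation}

\emph{Step 2: The crease has one-sided tangents.} For small $\sigma>0$, write $g'(\sigma)=uT+w$ with $w\perp T$. Apply \eqref{eq:sign} to the parameters $0$ and $\sigma$, with $\lambda\downarrow0$ and arbitrary $\xi$. This gives $\ip{e_0}w\ge\eta|w|$.

Next let $0<\epsilon\le1$ and $e=e_0-\epsilon\eta T$. For small $\sigma$ we have $\ip e{g(2\sigma)}<\ip e{g(\sigma)}$, so $\ip e{g'}$ is negative somewhere in $(\sigma,2\sigma)$. By \eqref{eq:sign}, $\ip{e_0}w\le\epsilon\eta u$. Hence $|w|\le\epsilon u$, and $g'(\sigma)\to T$ as $\sigma\downarrow0$.

Put $m(\sigma):=w/u$, so that $m(\sigma)\to0$. For $\xi\perp T$ with $|\xi|\le\eta$, the function $\ip{e_0+\xi}m$ is non-decreasing for small $\sigma>0$. Otherwise, choosing $-\lambda$ between two of its values would contradict \eqref{eq:sign}. Varying $\xi$, we obtain
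\[
\ip{e_0}{m(\sigma')-m(\sigma)}\ge\eta\,|m(\sigma')-m(\sigma)|\quad\text{for small }0<\sigma<\sigma'.
\]
Thus $m$ has one-sided limits. So $g$ has one-sided derivatives $T_-$ and $T_+$ of norm $1$ at every small $\sigma>0$.

Put $\Delta:=T_+-T_-$. As $\sigma\downarrow0$, we have $T_\pm\to T$, and $\Delta$ agrees with the jump of $m$ up to a relative error $o(1)$. Therefore
\begin{equation}\label{eq:jump}
\ip T\Delta=o(|\Delta|),\qquad\ip{e_0}\Delta\ge(\eta-o(1))|\Delta| .
\end{equation}

\emph{Step 3: We reach a contradiction at a corner.} The curve $\Gamma$ has corners at points $c_Q(a)$ with $a\in E_Q$, $a>p$, and $a$ arbitrarily close to $p$. Indeed, an atom of $\mu$ either belongs to $E_Q$, and is then such a corner, or lies in a gap of $E_Q$. In the second case the left end of the gap is a corner of $\Gamma$, by strict convexity.

Let $\beta>0$ be the turning angle of $\Gamma$ at such a corner. Then $\beta\to0$ as $a\to p$. The tangent cone of $Z_\kappa$ at the corner is a plane. In this plane, let $\alpha_X^+$ and $\alpha_X^-$ be the angles between the selected ruling of $X$ at $a$ and the forward and backward branches of $\Gamma$. Then
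\[
\alpha_Q^++\alpha_Q^-=\pi-\beta,\qquad\alpha_P^++\alpha_P^-=\pi+\beta,\qquad\alpha_X^+\to\psi_X .
\]
The map $f$ is short, and the images of these curves have unit one-sided derivatives. So $f$ does not increase the angles between them:
\[
\ip{r_X(a)}{T_+}\ge\cos\alpha_X^+,\qquad\ip{r_X(a)}{-T_-}\ge\cos\alpha_X^- .
\]
Adding these two inequalities gives
\[
\ip{r_Q(a)}\Delta\ge\beta(\sin\psi_Q-o(1)),\qquad\ip{r_P(a)}\Delta\ge-\beta(\sin\psi_P+o(1)).
\]
The first of them shows that $\Delta\ne0$ and $\beta=O(|\Delta|)$. Since $r_X(a)\to r_X(p)$ and $\ip T\Delta=o(|\Delta|)$, we deduce
\[
\ip{e_Q}\Delta\ge\beta-o(|\Delta|),\qquad\ip{e_P}\Delta\ge-\beta-o(|\Delta|).
\]
Hence $\ip{e_0}\Delta\le o(|\Delta|)$. For $a$ close to $p$, this contradicts \eqref{eq:jump}.
\end{proof}

\appendix
\section{Auxiliary Proofs}

We use three standard facts; see \cite[Chapters II.3--II.5 and II.11]{BH99}. A complete simply connected Euclidean polyhedral surface, possibly with boundary, is $\CAT(0)$ if all its interior angles are at least $2\pi$. Limits and completions of $\CAT(0)$ spaces are $\CAT(0)$. Gluing two $\CAT(0)$ spaces along isometric complete convex subsets gives a $\CAT(0)$ space.

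\begin{proof}[Proof of Lemma~\ref{lem:example}]
Approximate $\vartheta(s)$ and $\kappa s$ uniformly by non-decreasing step functions with the same total increments, and repeat the construction. This gives polyhedral discs. The angle at an interior vertex is $2\pi$ plus the jump of the second step function, so these discs are $\CAT(0)$.

The derivatives of the approximating arcs converge uniformly, and $\partial P$ and $\partial Q$ are chord-arc curves. Hence, in suitable positions, the natural maps from $\partial P$ and $\partial Q$ to the boundaries of the approximating polygons differ from the identity by maps whose Lipschitz constants tend to $0$. Extend these differences to the plane by Kirszbraun's theorem. We obtain homeomorphisms that are compatible with the gluing and whose bi-Lipschitz constants tend to $1$. So $Z_\kappa$ is $\CAT(0)$. The same argument compares $Z_\kappa$ with $Z_0$, which is a Euclidean triangle.

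The two base angles of a lens add up to the total turning of its arc. So each vertex angle of $Z_\kappa$ equals $\pi/3-\kappa$. At a point of a seam, the tangent cone consists of two sectors with angles $\pi+\mu(\{s\})$ and $\pi-\mu(\{s\})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
For $n\ge1$, put $\kappa_n=2^{-n}/100$. Rescale $Z_{\kappa_n}$ to a triangle $ABC$ with sides of length $2^{-n}$. Along $AC$ and $BC$, attach flat half-strips with angle $\pi/6+\kappa_n$ at $A$ and $B$, respectively. Close the gap at $C$ by a flat sector of angle $3\kappa_n$.

The resulting \emph{column} has total angle $2\pi$ at $C$. It is bounded by $AB$ and two geodesic rays perpendicular to $AB$. The polyhedral approximation above shows that it is $\CAT(0)$.

Glue the columns successively along their boundary rays, and take the completion. The result is $\CAT(0)$. Up to any fixed height, the $n$-th column is bi-Lipschitz to $[2^{-n},2^{1-n}]\times[0,\infty)$, isometrically along its boundary and with a constant independent of $n$. Hence the completion is homeomorphic to $[0,1]\times[0,\infty)$, and its boundary consists of a segment and two rays.

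Attach Euclidean quadrants along the two rays, and then a half-plane along the resulting boundary line. We obtain a $\CAT(0)$ plane. Every neighbourhood of the point corresponding to $(0,0)$ contains a rescaled copy of some $Z_{\kappa_n}$. A realisation of that neighbourhood would restrict to a realisation of this copy, which is impossible.
\end{proof}

\end{document}
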